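\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ko}{\Bbbk}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dd}{\partial}
\newcommand{\G}{\Gamma}
\newcommand{\Gt}{\widetilde{\Gamma}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{probl}{Problem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
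\newtheorem{con}[lem]{Construction}

\begin{document}

\title[Realization of GKM graphs and sponges]{Realization of GKM graphs and sponges by equivariantly formal torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be an $n$-valent GKM graph with labels in $\Zo^{n-1}$ in general position, $n\geqslant 4$. We prove that $\G$ is the graph of a smooth $T^{n-1}$-action on a closed manifold $X^{2n}$ with $H^{\odd}(X;\Zo)=0$ if and only if the equivariant cohomology of $\G$ is a free module. Stabilizers are allowed to be disconnected, and $X$ can be chosen simply connected. The same criterion holds in arbitrary complexity for sufficiently generic graphs with simply connected $2$-skeleton. With every acyclic sponge we associate a Gorenstein algebra. For the sponge of an equivariantly formal action it is the equivariant cohomology ring. We settle two problems of Ayzenberg and Masuda: the $h$-numbers of an acyclic sponge always satisfy the Dehn--Sommerville relations, but they can be negative.
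\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Let $T=T^k$ be a compact torus, $\Lambda=\Hom(T,S^1)$ its weight lattice, and $R=H^*(BT;\Zo)=\Sym\Lambda$. We consider smooth effective actions of $T$ on closed connected orientable manifolds $X=X^{2n}$ whose fixed point set is finite and nonempty. Such an action has \emph{complexity} $n-k$. It is in \emph{$j$-general position} if any $j$ tangent weights at a fixed point are linearly independent, and in \emph{general position} if this holds for $j=k$. We call $X$ a \emph{GKM manifold} if the action is in $2$-general position and is equivariantly formal over the integers, that is $H^{\odd}(X;\Zo)=0$. In this case the orbits of dimension at most one form a labelled graph of the following kind \cite{GKM,GZ}.

\begin{defin}
A \emph{GKM graph} is a finite connected $n$-valent graph $\G$ without loops, whose edges carry labels $\alpha(e)\in\Lambda$, defined up to sign, subject to two conditions.
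\begin{enumerate}
\item The labels of the set $E_v$ of edges at a vertex $v$ are pairwise linearly independent and generate $\Lambda$.
\item For each edge $e=vw$ there is a bijection $\nabla_e\colon E_v\to E_w$ such that $\nabla_ee=e$ and $\alpha(\nabla_ef)\equiv\pm\alpha(f)\bmod\alpha(e)$ for all $f\in E_v$.
\end{enumerate}
The \emph{equivariant cohomology} of $\G$ is the graded $R$-algebra
\[
A(\G)=\Bigl\{(f_v)\in\bigoplus\nolimits_vR\ \Big|\ f_v\equiv f_w\bmod\alpha(e)\mbox{ for every edge }e=vw\Bigr\}.
\]
Complexity and $j$-general position are defined for graphs as for actions. The graph is in \emph{strong $j$-general position} if it is in $j$-general position and the quotient of $\Lambda$ by any $j$ labels at a vertex has cyclic torsion subgroup.
\end{defin}

The condition on torsion is automatic for actions with connected stabilizers. It is also automatic in complexity $\leqslant1$, where the quotient in question is a free abelian group modulo at most one relation.

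In complexity zero, toric topology can both analyse actions and build them. Equivariant formality is equivalent to acyclicity of the faces of the orbit space, the equivariant cohomology is a face ring \cite{MP}, and manifolds are constructed from combinatorial data \cite{DJ}. Ayzenberg and Masuda \cite{AM} extended the first of these facts to complexity one in general position. Their criterion applies to a manifold which is already given. It leaves open which combinatorial data actually occur. This is the \emph{realization problem} of GKM theory, see \cite{GKZ6,GKZo}. Our main result solves it for the class of actions studied in \cite{AM}.

\begin{thm}\label{thmMain}
Let $\G$ be an $n$-valent GKM graph of complexity one in general position, $n\geqslant4$. Then $\G$ is the graph of a GKM manifold if and only if $A(\G)$ is a free $R$-module. The manifold can be chosen simply connected, and such that each stabilizer occurs in the tangent representation at some fixed point.
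\end{thm}

The case $n=3$ is the theorem of Goertsches, Konstantis and Zoller \cite{GKZ6}. There one has to assume Poincar\'e duality, or equivalently orientability of the graph \cite{GKZo}, in addition to freeness. In dimension $8$ and higher these two conditions do not suffice for arbitrary graphs, because of an obstruction coming from Stiefel--Whitney classes \cite{GKZsw}. The earlier positive results in higher dimensions that we know concern special families, such as graphs of fibre bundles \cite{War}, or produce $T$-CW-complexes instead of manifolds \cite{Zol}. Theorem~\ref{thmMain} says that in general position freeness is the only obstruction. Even orientability follows from it.

For $n\geqslant5$ we prove more. A graph in $3$-general position is the $1$-skeleton of a canonical $2$-complex $\G_2$, see Construction~\ref{conFaces}.

\begin{thm}\label{thmAny}
Let $\G$ be an $n$-valent GKM graph of complexity $c$ in strong $4$-general position, $n\geqslant5$. Assume that $c\leqslant2$, or that every homomorphism $\pi_1(\G_2)\to\GL_c(\Zo)$ is trivial. Then $\G$ is the graph of a GKM manifold if and only if $A(\G)$ is a free $R$-module. The manifold can be chosen simply connected, with the action restricted from a locally standard action of $T^n$.
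\end{thm}

The passage from a graph in $4$-general position to a graph of complexity zero was studied in \cite{AMS,War,GS1,GS2,Sol}. When these works need homological information about $\G_2$, they obtain it from a manifold realizing $\G$. We derive this information from freeness alone, and then construct the manifold. For $n=4$ a reduction to complexity zero is impossible, as the Grassmannian $G_{4,2}$ and the plane $\mathbb{H}P^2$ show, and a different construction is needed.

The second subject of the paper is the algebraic theory proposed in \cite{AM}. For an action of complexity one in general position, the orbits of dimension $\leqslant n-2$ form a subset $Z=Z^{n-2}$ of the orbit space, called a \emph{sponge} \cite{Ay}. The sponge of an equivariantly formal action is \emph{acyclic} \cite[Thm.1]{AM}; the definitions are recalled in Section~\ref{secSponge}. For an abstract acyclic sponge with $f_i$ faces of dimension $i$ and top Betti number $b$, the $h$-numbers are defined by
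\begin{equation}\label{eqH}
h(s)=\sum_{i=0}^nh_is^i=\sum_{i=0}^{n-2}f_is^{n-i}(1-s)^i+(1+bs)(1-s)^{n-1}.
\end{equation}
Problems 1 and 2 of \cite{AM} ask whether $h_i=h_{n-i}$ and $h_i\geqslant0$. The same paper predicts a ``sponge algebra'' which should play the role of the face ring. We define this algebra $\ko[Z]$ from the local homology of $Z$. Here $\ko$ is $\Zo$ or a field.

\begin{thm}\label{thmSponge}
Let $Z=Z^{n-2}$, $n\geqslant3$, be a sponge which is acyclic over $\ko$.
\begin{enumerate}
\item The Hilbert series of $\ko[Z]$ is $h(s)/(1-s)^{n-1}$, and $h_i=h_{n-i}$ for all $i$. If $\ko$ is a field, the algebra $\ko[Z]$ is Gorenstein.
\item If the map $H_{n-2}(Z;\ko)\to H_{n-2}(Z,Z\setminus v;\ko)$ is onto for every vertex $v$, then $h_i\geqslant0$, and $\ko[Z]$ is given by the generators and relations of Proposition~\ref{propRel}. There is an acyclic sponge with $h=(1,-3,9,-3,1)$.
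\item Let $Z$ be the sponge of an equivariantly formal action on $X$ of complexity one in general position. Assume that $\ko=\Qo$, or that $\ko=\Zo$ and the stabilizers are connected. Then $H_T^*(X;\ko)\cong\ko[Z]$.
\end{enumerate}
\end{thm}

For $n\geqslant5$ the ring in (3) was already known to be a quotient of a face ring \cite{AMS,GS2}. The description above includes the exceptional dimensions $6$ and $8$, and it makes sense for sponges which come from no action. Together, Theorems~\ref{thmMain} and~\ref{thmSponge} give an analogue of the Davis--Januszkiewicz construction. Call a subgroup of $H_{n-2}(Z;\Zo)$ a \emph{characteristic lattice} if it maps isomorphically onto $H_{n-2}(Z,Z\setminus v;\Zo)$ for every vertex $v$.

\begin{cor}\label{corDJ}
Let $n\geqslant4$. A poset is the face poset of the sponge of an equivariantly formal $T^{n-1}$-action on a $2n$-manifold, in general position and with connected stabilizers, if and only if it is the face poset of a $\Zo$-acyclic sponge $Z^{n-2}$ with a characteristic lattice. Every characteristic lattice $\Lambda$ is realized by a simply connected manifold with cohomology ring $\Zo[Z]/(\Lambda)$.
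\end{cor}

These are existence theorems. The graph does not determine the manifold, already in dimension~$8$ \cite{GKZr}.

In Section~\ref{secFree} we translate freeness of $A(\G)$ into topological properties of $\G_2$. Theorem~\ref{thmAny}, and with it Theorem~\ref{thmMain} for $n\geqslant5$, is proved in Section~\ref{secToric}. Section~\ref{secEight} treats $n=4$. Sponge algebras are studied in Section~\ref{secSponge}. In Section~\ref{secBetti} we give the sponge with negative $h$-numbers and list all possible Betti numbers. Coefficients are integral unless stated otherwise. In algebraic statements the elements of $\Lambda$ have degree $1$, so the component $A(\G)_d$ corresponds to $H_T^{2d}$.

\section{Graphs with free equivariant cohomology}\label{secFree}

The necessity of freeness is known, see \cite{FP}. We include a short proof which covers disconnected stabilizers.

\begin{lem}\label{lemNec}
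If the graph $\G$ of a GKM manifold $X$ is in strong $2$-general position, then $H_T^*(X)\cong A(\G)$. In particular, $A(\G)$ is free.
\end{lem}

\begin{proof}
The group $H^*(X)$ is torsion free and lies in even degrees. Hence $H=H_T^*(X)$ is a free $R$-module, and restriction to fixed points embeds it in $A(\G)$ as a submodule of full rank. Put $\int f=\sum_vf_v/e_v$, where $e_v$ is the equivariant Euler class of the tangent space at $v$. By Poincar\'e duality, $\int fg$ is a perfect $R$-valued pairing on $H$.

We claim that $\int f\in R$ for all $f\in A(\G)$. A prime element $\pi\in R$ divides at most one label at each vertex. So the summands with a pole at $\pi$ come in pairs, joined by edges $e=vw$ with $\pi\mid\alpha(e)$. If $\tau$ is the Euler class of the normal bundle of the sphere over $e$, then $e_v=\alpha(e)\tau_v$, $e_w=-\alpha(e)\tau_w$ and $\tau_v\equiv\tau_w\bmod\alpha(e)$. The pair contributes $(f_v\tau_w-f_w\tau_v)/(\alpha(e)\tau_v\tau_w)$, which has no pole at $\pi$. This proves the claim. Thus each $f\in A(\G)$ defines a functional $g\mapsto\int fg$ on $H$. It is represented by an element of $H$, and this element equals $f$.
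\end{proof}

\begin{con}\label{conFaces}
Given a subgroup $\Lambda'\subset\Lambda$, delete from $\G$ the edges whose labels are not in $\Lambda'$. Connected components of the graphs obtained in this way are called \emph{faces}. The maps $\nabla_e$ along the edges of a face $F$ preserve $F$. Hence $F$ has constant valence, denoted $\dim F$, and the subgroup $\Lambda_F$ spanned by the labels of $F$ at a vertex does not depend on the vertex. Let $R_F=R/(\Lambda_F)$, and let $T_F\subset T$ be the common kernel of the characters in $\Lambda_F$.

Suppose that $\G$ is in $3$-general position. Then the maps $\nabla_e$ are unique, and two edges at a vertex lie in a unique $2$-face, which is an embedded cycle. Filling all $2$-faces with discs we get a regular cell complex $\G_2$. A face $F$ determines a subcomplex $F_2$. It is a disc if $\dim F=2$ and a closed connected surface if $\dim F=3$. The projections $R_F\to R_G$ for $F\subset G$, taken with incidence signs, form a complex
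\begin{equation}\label{eqC}
C^0\to C^1\to C^2,\qquad C^i=\bigoplus\nolimits_{\dim F=i}R_F.
\end{equation}
This is the combinatorial form of the beginning of the Atiyah--Bredon sequence, compare \cite{AM,GS2}. We have $H^0(C^*)=A(\G)$. The component of $C^*$ of degree $0$ is the cellular cochain complex of $\G_2$. We write $C^*(F)$ for the analogous complex formed by the cells of $F_2$.
\end{con}

In the rest of this section $\G$ is either in strong $4$-general position, or has $(n,k)=(4,3)$ and is in general position. In strong $j$-general position, any $r\leqslant j$ labels at a vertex generate an ideal of the form $(t_1,\ldots,t_{r-1},mt_r)$, $m\neq0$, for a suitable basis $t_i$ of $\Lambda$. So they form a regular sequence. This gives two facts.
\begin{itemize}
\item[(a)] The module $C^i$ has projective dimension $\leqslant i$. A prime ideal of height $\leqslant2$ contains at most two labels at each vertex.
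\item[(b)] A prime ideal of height $\leqslant3$ which contains a prime number $p$ contains at most three labels at each vertex.
\end{itemize}
For $(n,k)=(4,3)$, statement (b) holds because the four labels generate $\Lambda$, while the ideal $(p,\Lambda)$ has height $4$.

\begin{lem}\label{lemSmall}
If $\dim F\leqslant2$, then $C^*(F)$ has no cohomology in positions $1$ and $2$. If $\dim F=3$, then the natural map $H^i(C^*(F))\to H^i(F_2;R_F)$ is onto for $i=1$ and bijective for $i=2$.
\end{lem}

\begin{proof}
The cases $\dim F\leqslant1$ are clear. Let $r=\dim F\in\{2,3\}$, and let $D^*$ be the kernel of the surjection of $C^*(F)$ onto the cochain complex of $F_2$ with constant coefficients $R_F$. Then $D^i=0$ for $i\geqslant r$, and it suffices to show that $D^{r-2}\to D^{r-1}$ is onto. Take an $(r-1)$-face $G\subset F$, a vertex $v\in G$, and the edge $e$ of $F$ at $v$ which is not in $G$. The component of $D^{r-1}$ at $G$ is generated by $\alpha(e)$. Choose an $(r-2)$-face $G'$ with $v\in G'\subset G$. The second $(r-1)$-face of $F$ through $G'$ contains $e$. So the cochain $\alpha(e)$ placed at $G'$ has coboundary $\pm\alpha(e)$ placed at $G$.
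\end{proof}

\begin{prop}\label{propFree}
Assume that $A(\G)$ is free. Then the following hold.
\begin{enumerate}
\item $H^1(C^*)=0$.
\item Let $F$ be a $3$-face and $p$ a prime number. If a prime ideal of height $3$ contains $p$ and $\Lambda_F$, then $H^1(F_2;\Zo/p)=0$.
\item $H_1(\G_2;\Zo)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use two general remarks. By the Auslander--Buchsbaum formula, the associated primes of a module of projective dimension $\leqslant d$ have height $\leqslant d$. Next, for a prime ideal $\pp$ we have
\begin{equation}\label{eqLoc}
C^*_\pp=\bigoplus\nolimits_FC^*(F)_\pp,
\end{equation}
where $F$ runs over the faces defined by the subgroup $\pp\cap\Lambda$.

(1) Let $N$ be the cokernel of $C^0\to C^1$. The exact sequence $0\to A(\G)\to C^0\to C^1\to N\to0$ and (a) show that $N$ has projective dimension $\leqslant2$. If the submodule $H^1(C^*)\subset N$ were nonzero, it would have an associated prime $\pp$ of height $\leqslant2$. By (a), all faces in \eqref{eqLoc} have dimension $\leqslant2$. So $H^1(C^*)_\pp=0$ by Lemma~\ref{lemSmall}, a contradiction.

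(2) Let $\pp$ be the given ideal. By (b), $F$ is one of the faces in \eqref{eqLoc}. By (1) and Lemma~\ref{lemSmall} we get $\Hom(H_1(F_2),(R_F)_\pp)=0$. The ring $(R_F)_\pp$ is Artinian and local, with residue field of characteristic $p$. So it contains an element of additive order $p$, and the statement follows.

(3) The degree $0$ part of (1) says that $H^1(\G_2;\Zo)=0$. It remains to show that $H^2(\G_2;\Zo)$ is torsion free. This group is the degree $0$ part of $N'=H^2(C^*)$. By (1) we have $N'=C^2/N$, so $N'$ has projective dimension $\leqslant3$. Suppose that $u\in H^2(\G_2;\Zo)$ has prime order $p$. An associated prime $\pp$ of $Ru$ contains $p$ and has height $\leqslant3$, and $u\neq0$ in $N'_\pp$. By (b), \eqref{eqLoc} and Lemma~\ref{lemSmall}, there is a $3$-face $F$ with $\Lambda_F\subset\pp$ such that $u$ has nonzero image in $H^2(F_2;R_F)$. Then $H^2(F_2;\Zo)$ has $p$-torsion, so $H^1(F_2;\Zo/p)\neq0$. This contradicts (2).
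\end{proof}

\section{Realization of graphs in $4$-general position}\label{secToric}

The following local system underlies the extension theory of GKM graphs, see \cite{GS1}.

\begin{con}\label{conL}
Let $\G$ be in $3$-general position, and fix the signs of the labels arbitrarily. Let $L_v$ be the free abelian group with basis $x_f$, $f\in E_v$. Let $K_v$ be the kernel of the surjection $L_v\to\Lambda$, $x_f\mapsto\alpha(f)$. For an edge $e=vw$ and $f\in E_v\setminus\{e\}$, write $\alpha(\nabla_ef)=\varepsilon\alpha(f)+m\alpha(e)$ with $\varepsilon=\pm1$. Define an isomorphism $L_w\to L_v$ by $x_{\nabla_ef}\mapsto\varepsilon x_f+mx_e$ and $x_e\mapsto x_e$. We obtain an exact sequence $0\to K\to L\to\Lambda\to0$ of local systems on $\G$, in which $\Lambda$ is constant.

Transport by the maps $\nabla_e$ around a $2$-face $G$ permutes the edges transversal to $G$ at a vertex. We call $G$ \emph{twisted} if this permutation is nontrivial. The permutation preserves labels up to sign modulo $\Lambda_G$. Hence there are no twisted faces in $4$-general position.
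\end{con}

\begin{lem}\label{lemMono}
The monodromy $g$ of $L$ around an untwisted $2$-face $G$ is trivial.
\end{lem}

\begin{proof}
Let $L_G\subset L_v$ be spanned by the two edges of $G$. It is preserved by $g$. For a transversal edge $f$ we have $gx_f\equiv\pm x_f\bmod L_G$. The sign is positive, since $\alpha(f)$ has infinite order in $\Lambda/\Lambda_G$. Hence $(g-1)L_v\subset L_G\cap K_v=0$.
\end{proof}

From now on in this section, $\G$ satisfies the assumptions of Theorem~\ref{thmAny} and $A(\G)$ is free. Given Proposition~\ref{propFree}, the next two lemmas follow the arguments of \cite{GS1,Sol} and \cite{GS2} respectively.

\begin{lem}\label{lemTrivial}
The local system $L$ is constant.
\end{lem}

\begin{proof}
By Lemma~\ref{lemMono}, the monodromy is a representation of $\pi_1(\G_2)$. This group is perfect by Proposition~\ref{propFree}(3). It acts trivially on $K$. Indeed, either this is assumed, or $c\leqslant2$; and a perfect subgroup of $\GL_2(\Zo)$ is trivial, since it lies in the commutator subgroup of $\mathrm{SL}_2(\Zo)$, which is free. So the monodromy group lies in the abelian group $\Hom(\Lambda,K)$, and it is trivial.
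\end{proof}

Thus $L\cong\Zo^n$ is a single lattice. The labels $x_e\in L$ turn the underlying graph of $\G$ into a GKM graph $\Gt$ of complexity zero.

\begin{lem}\label{lemSphere}
For every face $F$ of $\Gt$ of dimension $r\geqslant1$, including $\Gt$ itself, the poset of proper faces of $F$ has the integral homology of $S^{r-1}$.
\end{lem}

\begin{proof}
Let $\eta_1,\ldots,\eta_c$ be a basis of $K$, and let $C_i^*$ be the complex \eqref{eqC} for $\Gt$, reduced modulo $\eta_1,\ldots,\eta_i$. Then $C_c^*$ is the complex for $\G$. The $\eta_i$, followed by the labels of a face of dimension $\leqslant2$, form a regular sequence in $\Sym L$. These elements are homogeneous of positive degree, so they can be permuted. Therefore the sequences
\[
0\to C_{i-1}^*\stackrel{\eta_i}{\longrightarrow}C_{i-1}^*\to C_i^*\to0
\]
are exact. If $H^1(C_i^*)=0$, then $\eta_i$ acts surjectively on the nonnegatively graded module $H^1(C_{i-1}^*)$. Hence this module vanishes, and $H^0(C_i^*)=H^0(C_{i-1}^*)/\eta_i$. Starting from Proposition~\ref{propFree}(1), we conclude that $\eta_1,\ldots,\eta_c$ is a regular sequence on $A(\Gt)$ with quotient $A(\G)$. So a homogeneous basis of $A(\G)$ lifts to a basis of $A(\Gt)$ over $\Sym L$.

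The faces of $\Gt$, ordered by reverse inclusion, form a simplicial poset $S$. We use two results of Maeda, Masuda and Panov \cite[Thms.5.5, 6.9]{MMP}; see \cite{GS2} for the choice of signs of the labels. First, $A(\Gt)$ is the face ring of $S$. Second, a simplicial poset is Cohen--Macaulay over a field whenever its face ring is. Therefore $S$ is Cohen--Macaulay over every field, and the reduced homology of the poset of proper faces of $F$ is concentrated in degree $r-1$ over every field. The graph $F$ is connected and each edge has two ends, so the top homology over $\Zo/2$ is one-dimensional. The Euler characteristic gives the same answer over all fields.
\end{proof}

We now construct the orbit space. The argument adapts the resolution theory of homology manifolds of Cohen, Sullivan and Martin \cite{Coh,Sul,Mar}; resolutions of this kind were applied to reflection groups by Davis \cite{Dav}.

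\begin{prop}\label{propP}
There is a contractible compact smooth manifold with corners $P^n$ whose faces are acyclic and whose face poset is that of $\Gt$.
\end{prop}

\begin{proof}
An $r$-face $F$ of $\Gt$ lies in $n-r$ facets. Let $\Delta_F$ be the intersection of the unit ball with the nonnegative orthant whose coordinates are indexed by these facets. A \emph{handle of type $F$} is a product $C_F\times\Delta_F$, where $C_F$ is a compact acyclic smooth $r$-manifold. We attach one handle of each type along $\dd C_F\times\Delta_F$, in the order of increasing dimension.

Suppose that the union $P_m$ of handles of dimension $\leqslant m$ has been constructed. Its boundary consists of \emph{walls}, on which one of the coordinates vanishes, and of a \emph{free part} transversal to the walls. For a face $F$, let $P_m(F)$ be the intersection of the walls corresponding to the facets which contain $F$. If $\dim F>m$, let $V_m(F)$ be the intersection of $P_m(F)$ with the free part.

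If $\dim F>m$, then $P_m(F)$ retracts by deformation onto $V_m(F)$. Indeed, a part of a ball cut out by an orthant of positive dimension retracts onto its spherical boundary, and we apply this to the handles in the reverse order. In particular, for $\dim G\leqslant m$ the space $P_m(G)$ retracts onto $C_G$, so it is acyclic. On the other hand, $P_m(F)$ retracts onto the union of these acyclic spaces over $G\subset F$. So it has the homology of the poset $\{G\subset F\mid\dim G\leqslant m\}$. By Lemma~\ref{lemSphere} we get the following.
\begin{itemize}
\item If $\dim G=m+1$, then $V_m(G)$ is a smooth homology $m$-sphere. It has a neighborhood $V_m(G)\times\Delta_G$ in the free part of the boundary.
\item If $\dim F=m+2$, then $V_m(F)$ is an $(m+1)$-manifold with reduced homology concentrated in degree $m$. Its boundary is the disjoint union of the $V_m(G)$ over the $(m+1)$-faces $G\subset F$.
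\end{itemize}
The construction can be continued if every $V_m(G)$ bounds an acyclic manifold. This is clear for $m\leqslant2$.

Let $m\geqslant3$, and let $\Theta_m$ be the group of oriented smooth homology $m$-spheres modulo those which bound acyclic manifolds. By Lemma~\ref{lemSphere}, the faces of $\Gt$ have incidence numbers $[F:G]$ and form a cellular cochain complex. It is acyclic in positive degrees, with any coefficients, because the poset has a greatest element. Consider the $(m+1)$-cochain $o(G)=[V_m(G)]\in\Theta_m$.

This cochain is a cocycle. Indeed, let $\dim F=m+2$. Coning off the boundary components of $V_m(F)$ gives a homology manifold, which has the homology of $S^{m+1}$ by Poincar\'e duality. Hence, after drilling out a tree of arcs joining the boundary components, $V_m(F)$ becomes an acyclic manifold. Its boundary is the connected sum of the spheres $[F:G]V_m(G)$.

So $o=-\delta\beta$ for an $m$-cochain $\beta$. For each $m$-face $E$, replace $C_E$ by its interior connected sum with a representative of $\beta(E)$. The new manifold is acyclic and has the same boundary. If $E\subset G$, then $V_m(G)$ contains a copy of $C_E$ of codimension zero, so $o$ changes to $o+\delta\beta=0$. Now the handles of dimension $m+1$ can be attached.

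At the last step $m=n-1\geqslant4$ we use a theorem of Kervaire \cite{Ker}: a smooth homology sphere of dimension $\geqslant4$ bounds a contractible manifold after connected sum with a suitable homotopy sphere. We modify one facet by this homotopy sphere and take a contractible top handle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAny}]
Necessity is Lemma~\ref{lemNec}. Assume that $A(\G)$ is free, and take $P$ from Proposition~\ref{propP}. For each facet $F_i$, $i=1,\ldots,l$, choose a smooth defining function $\rho_i\geqslant0$ on $P$. Let $\lambda_i\in\Hom(L,\Zo)$ generate the annihilator of the labels of $F_i$ in $\Gt$. At each vertex the vectors $\lambda_i$ form, up to signs, the basis dual to the labels. They define an epimorphism $\lambda\colon T^l\to T^n=\Hom(L,S^1)$. As in \cite{DJ}, the space
\[
X=\{(q,z)\in P\times\Co^l\mid|z_i|^2=\rho_i(q)\mbox{ for all }i\}/\ker\lambda
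\]
is a smooth locally standard $T^n$-manifold with orbit space $P$ and graph $\Gt$. All faces of $P$ are acyclic, so $H^{\odd}(X)=0$ by \cite[Thm.2]{MP}. The fundamental group of $X$ is a quotient of that of the free part, which is homotopy equivalent to $T^n$. Loops in an orbit are contractible because there is a fixed point. So $\pi_1(X)=1$. The subtorus $T=\Hom(\Lambda,S^1)\subset T^n$ acts on $X$ with graph $\G$.
\end{proof}

Every face of $P$ has a vertex, so each stabilizer of $T$ occurs near a fixed point. This proves Theorem~\ref{thmMain} for $n\geqslant5$.

\section{Realization in complexity one: case $n=4$}\label{secEight}

In this section $\G$ is a $4$-valent graph in general position, $k=3$, and $A(\G)$ is free. We first construct a neighborhood $N$ of the non-free orbits of the future manifold. Then we close it up by a principal bundle over a suitable $5$-manifold.

At a vertex $v$ the labels satisfy a primitive relation $\sum_fc_f\alpha(f)=0$ with all $c_f\neq0$. The three labels other than $\alpha(f)$ span a subgroup of index $|c_f|$. So their edges define a $3$-face exactly when $|c_f|>1$. These $3$-faces will be called \emph{facets}. For a facet $F$ the group $T_F$ is cyclic of order $|c_f|$.

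Let $G$ be a twisted $2$-face with transversal edges $f,g$. Then $\alpha(f)\equiv\pm\alpha(g)\bmod\Lambda_G$, which forces $|c_f|=|c_g|=1$. Hence $G$ lies in no facet, and $T_G$ is a circle acting on the two transversal lines with weights $\pm1$.

For a proper face $F$ of dimension $r$, let $\nu_F$ be the sum of the transversal characters at a vertex, restricted to $T_F$. An \emph{equivariant handle} of type $F$ is
\[
D^r\times\bigl(T\times_{T_F}D(\nu_F)\bigr).
\]
The quotient of the unit sphere of $\nu_F$ by $T_F$ is the product of a $(3-r)$-simplex and a circle, with the circles over the boundary of the simplex collapsed. This is a $(4-r)$-sphere, compare \cite{Ay}. So the orbit space of an equivariant handle is a $5$-dimensional $r$-handle.

\begin{con}\label{conN}
\textbf{Step 1.} Take handles $D^r\times\Delta_F$, as in the proof of Proposition~\ref{propP}, for all vertices, edges and untwisted $2$-faces. Now the coordinates of $\Delta_F$ are indexed by the edges transversal to $F$, and they are matched by the maps $\nabla_e$. We get a $4$-manifold with corners $P'$. By Lemma~\ref{lemMono}, $L$ extends to a local system on $P'$. Consider the flat bundle of tori $\Hom(L,S^1)$ over $P'$. Over the wall indexed by $f$, collapse the circle on which all $x_g$ with $g\neq f$ are trivial. This circle is preserved by transport along the wall. The result is a smooth $8$-manifold $N'$ with boundary, with complex coordinates normal to the walls as in the proof of Theorem~\ref{thmAny}; it carries a local torus action in the sense of \cite{Yos}. The constant subgroup $T$ of the fibres acts globally, and $N'$ is a union of equivariant handles.

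\textbf{Step 2.} A twisted face $G$ gives a circle of orbits with stabilizer $T_G$ in $\dd N'$. A tubular neighborhood of these orbits is a bundle over the circle with fibre $T\times_{T_G}D(\Co^2)$. Its structure group $T\times_{T_G}U(2)$ is connected. So the bundle is trivial, and an equivariant handle of type $G$ can be attached. In the orbit space the circle has a neighborhood $S^1\times D^3$. The map $\pi_1(U(2))\to\pi_1(SO(3))$ is onto, so both framings of this circle are available. We shall choose them in Lemma~\ref{lemSpin}.

\textbf{Step 3.} For a facet $F$, the corresponding wall of $P'$ meets the free part of $\dd P'$ in a copy of the surface $F_2$. We claim that $F_2$ is a sphere. By Proposition~\ref{propFree}(2), $H^1(F_2;\Zo/p)=0$ for each prime $p$ dividing $|T_F|$. So we only have to exclude that $F_2=\Ro P^2$ and $|T_F|$ is odd. The orbit space of the manifold obtained in Step 2 is a topological manifold homotopy equivalent to $\G_2$. It is orientable by Proposition~\ref{propFree}(3). The non-free orbits have codimension $\geqslant2$, so the $8$-manifold is orientable too. Then so is the fixed set of the group $T_F$ of odd order. One of its boundary components is a principal torus bundle over $F_2$. Hence $F_2$ is orientable, and the claim is proved.

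Now attach a handle $D^3\times\Delta_F$ to $P'$ for each facet, and extend $L$ and $N'$ over these handles as in Step 1. They are disjoint from the handles of Step 2. We keep the notation $P'$ and $N'$ for the enlarged manifolds, and write $Y$ for the free part of $\dd P'$. Let $N$ be the union of $N'$ and the handles of Step 2.
\end{con}

All proper faces have been filled, so $T$ acts freely on $\dd N$. Thus $M=\dd N/T$ is a closed smooth $4$-manifold. It bounds the topological manifold $B=N/T$. The latter is homotopy equivalent to the complex $\G_3$ obtained from $\G_2$ by filling the facets with $3$-cells. In particular, $H_1(B)=0$ and $B$ is orientable.

\begin{lem}\label{lemSpin}
The framings in Step 2 can be chosen so that $M$ is spin.
\end{lem}

\begin{proof}
The space $M'=\dd N'/T$ is the flat circle bundle $\Hom(K,S^1)$ over the $3$-manifold $Y$, with the circles over $\dd Y$ collapsed. So $M'$ is the boundary of the disc bundle of $(K\otimes\Ro)\oplus\Ro$ over $Y$. It is orientable, because $N'/T\subset B$. Since $M'\to Y$ has connected fibres, this gives $w_1(K)=w_1(Y)$. The total space of the disc bundle then has $w_2=w_2(Y)+w_1(Y)^2$, which vanishes for every $3$-manifold. Therefore the complement in $M'$ of the neighborhoods $S^1\times D^3$ from Step 2 has a spin structure. The manifold $M$ is obtained from this complement by gluing in copies of $D^2\times S^2$. For each copy, one of the two framings allows the spin structure to extend.
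\end{proof}

A \emph{Lagrangian} of a unimodular form is an isotropic direct summand of half rank. If the form is even and has a Lagrangian, then it is hyperbolic and each Lagrangian has a Lagrangian complement.

\begin{lem}\label{lemWall}
Let $M$ be a closed connected smooth spin $4$-manifold with $H_1(M)=0$, and let $\Pi\subset H_2(M)$ be a Lagrangian. Then $M$ bounds a simply connected smooth manifold $W$ such that $H_i(W)=0$ for $i\geqslant3$ and $H_2(M)\to H_2(W)$ is onto with kernel $\Pi$.
\end{lem}

\begin{proof}
Suppose first that $\pi_1(M)=1$. By the theorems of Wall \cite{W1,W2}, $M$ is $h$-cobordant to a connected sum of copies of $S^2\times S^2$, and every isometry of the form of this sum is induced by a diffeomorphism. So we can take for $W$ the union of the $h$-cobordism and a boundary connected sum of copies of $D^3\times S^2$.

In general, kill $\pi_1(M)$ by surgeries on circles, with framings compatible with the spin structure. Let $U$ be the trace and $M_1$ the resulting simply connected spin manifold. The classes $\beta_i$ of the belt spheres are a basis of the kernel of the surjection $H_2(M_1)\to H_2(U)$. Since $H_1(M)=0$, the form of $M_1$ is the orthogonal sum of the form of $M$ and of hyperbolic planes with isotropic bases $\beta_i,\gamma_i$. Apply the first case to $M_1$ and $\Pi_1=\Pi\oplus\langle\gamma_i\rangle$, and glue the resulting manifold to $U$. We have $\Pi_1\cap\langle\beta_i\rangle=0$ and $H_2(M_1)/(\Pi_1+\langle\beta_i\rangle)=H_2(M)/\Pi$. The statement now follows from the Mayer--Vietoris sequence.
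\end{proof}

\begin{prop}\label{propClose}
There is a closed simply connected smooth $T$-manifold $X^8$ which is the union of equivariant handles, one for each proper face of $\G$, and a principal $T$-bundle over a manifold $W$. Moreover, $H^3(W)=H^4(W)=0$, and $Q=X/T$ is a homology $5$-sphere.
\end{prop}

\begin{proof}
\textbf{Case 1.} Some coefficient $c_f$ at some vertex equals $\pm1$. We show that $\G_3$ collapses to a $2$-complex. Otherwise there is a nonempty family of facets such that each $2$-face of a member lies in two members. At a vertex of a member, all four triples of edges then define members of the family. By connectedness this holds at every vertex, contrary to the assumption.

So $B$ has the homotopy type of a $2$-complex, and $H_1(B)=0$. By Lefschetz duality, $M$ is connected, $H_1(M)=0$, and $H_2(M)\to H_2(B)$ is onto with a Lagrangian kernel. Choose a complementary Lagrangian $\Pi$, which is possible by Lemma~\ref{lemSpin}. Take $W$ from Lemma~\ref{lemWall}. Then $H_2(M)\cong H_2(B)\oplus H_2(W)$. Hence $Q=B\cup_MW$ is a homology sphere and $H^2(M)=H^2(B)\oplus H^2(W)$.

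Write the characteristic class of the principal bundle $\dd N\to M$ as $e_B+e_W$, where the summands extend over $B$ and $W$ respectively. The class $-e_B$ is given by a cocycle $g_{ab}\colon U_a\cap U_b\to T$ on an open cover of $B$. The sheaf of smooth invariant functions on $N$ is fine, so we can choose the $g_{ab}$ smooth as functions on $N$. Reglue $N$ from the preimages of the sets $U_a$ by the equivariant diffeomorphisms $x\mapsto g_{ab}(x)x$. This changes neither $B$ nor the types of handles. The new boundary bundle has class $e_W$, so it extends over $W$. Let $X$ be the union of the new $N$ with this extension.

As in the proof of Theorem~\ref{thmAny}, $\pi_1(X)$ is a quotient of the fundamental group of the free part, and loops in orbits are contractible. So $\pi_1(X)$ is a quotient of $\pi_1(W)=1$.

\textbf{Case 2.} All $|c_f|>1$. There are no twisted faces, and $\G_3$ is a closed $3$-manifold with $H_1=0$. Thus $Y\cong\G_3$ is a homology sphere, $K$ is constant, $B\cong Y\times D^2$ and $M=Y\times S^1$. Every closed orientable $3$-manifold embeds smoothly in $S^5$ \cite{Hir}. Let $W$ be the complement of a tubular neighborhood $Y\times D^2$ of such an embedding. It is a homology circle, and $Q\cong S^5$. Since $H^2(M)=0$, we can put $X=N\cup(W\times T)$. Again $\pi_1(X)$ is a quotient of $\pi_1(W)$. This group is normally generated by a meridian $\{y\}\times S^1$. The meridian lifts to a loop in a $0$-handle of $N$, which is a ball. So $\pi_1(X)=1$.
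\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain} for $n=4$]
Necessity is Lemma~\ref{lemNec}. The manifold $X$ of Proposition~\ref{propClose} has graph $\G$, and its stabilizers are the trivial group and the groups $T_F$. It remains to prove that $H^{\odd}(X)=0$. Write $A=A(\G)$. We first show that
\begin{equation}\label{eqLow}
H_T^1(X)=H_T^3(X)=0,\qquad H_T^2(X)\cong A_1,\qquad H_T^4(X)\hookrightarrow A_2,
\end{equation}
where the maps are restrictions to the fixed points.

We have $H_T^1(X)=0$ because $X$ is simply connected. Consider the Leray spectral sequence of $X\times_TET\to Q$. The first derived image sheaf is zero. The second has stalk $\Lambda/\Lambda_F$ on the open cell $F$ of $\G_3\subset Q$ and vanishes elsewhere. Its group of sections is $A_1$, since the faces are connected graphs. As $H^2(Q)=H^3(Q)=0$, we get $H_T^2(X)\cong A_1$.

The submanifolds over facets $F$ and over $2$-faces $G$ are simply connected, since their orbit spaces are discs and they have fixed points. So they have Thom classes $\tau_F\in H_T^2(X)$ and $\tau_G\in H_T^4(X)$. Build $X$ from its free part, whose equivariant cohomology is $H^*(W)$, by adding the strata over open cells in the order of decreasing dimension. In the Gysin sequences, a facet contributes $H^{*-2}(BT_F)$ and a $2$-face contributes $H^{*-4}(BT_G)$. Edges and vertices do not affect degrees $\leqslant4$. Since $H^1(BT_F)=0$ and $H^2(BT_F)=\Lambda/\Lambda_F$, we conclude that $H_T^3(X)=0$ and that each element of $H_T^4(X)$ has the form
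\[
u=\sum\nolimits_Ga_G\tau_G+\sum\nolimits_Fy_F\tau_F,\qquad a_G\in\Zo,\quad y_F\in\Lambda.
\]
Moreover, $y\tau_F$ is a combination of the $\tau_G$ if $y\in\Lambda_F$.

Suppose that $u$ vanishes at all fixed points. At a vertex, the classes $\tau_G$ restrict to the six products $\pm\alpha(f)\alpha(g)$, $f\neq g$. The quotient of $\Sym^2\Lambda$ by these products is $\bigoplus_f(\Zo/c_f)\,\alpha(f)^2$. If $f$ is transversal to $F$, then the coefficient of $\alpha(f)^2$ in $u$ is, up to sign, the class of $y_F$ in $\Lambda/\Lambda_F=\Zo/c_f$. So all $y_F$ lie in $\Lambda_F$, and we may assume that they vanish. The six products span a subgroup of finite index in $\Sym^2\Lambda\cong\Zo^6$, so they are independent. Hence $u=0$, and \eqref{eqLow} is proved.

Consider the spectral sequence of the principal $T$-bundle $X\times ET\to X\times_TET$. Its second page is the Koszul complex $H_T^*(X)\otimes\bigwedge^*\Lambda$. The Koszul complex of the free module $A$ is exact in positive exterior degrees. By \eqref{eqLow}, the third page therefore vanishes in total degree $3$. In total degree $4$ it reduces to $H_T^4(X)/\Lambda H_T^2(X)$, a subgroup of the free abelian group $A_2/\Lambda A_1$. Thus $H^3(X)=0$ and $H^4(X)$ is torsion free. It follows that $H_3(X)=0$. Together with $H_1(X)=0$ and Poincar\'e duality, this gives $H^{\odd}(X)=0$.
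\end{proof}

\section{Algebra of sponges}\label{secSponge}

We recall the definitions from \cite{Ay,AM}. A \emph{sponge} $Z=Z^{n-2}$ is a compact space locally modelled on the $(n-2)$-skeleton of the fan of $\Co P^{n-1}$. The cones of the fan induce a decomposition of $Z$ into \emph{faces}. The sponge is \emph{acyclic} over $\ko$ if all faces are acyclic and $\widetilde{H}_i(Z;\ko)=0$ for $i\leqslant n-3$. As in \cite{AM}, the faces are understood to be embedded, so that they form a regular homology cell complex. The faces through a vertex then correspond to the subsets, with at most $n-2$ elements, of the set of $n$ edges at this vertex. We shall only use the face poset and its incidence numbers. In this section $Z$ is acyclic over $\ko$.

\begin{defin}
For a face $F$ let $\Hh_F=H_{n-2}(Z,Z\setminus q;\ko)$, where $q$ is an interior point of $F$. Its elements are the combinations of $(n-2)$-faces containing $F$ whose boundary involves no face containing $F$. For $F\subset G$ there is a restriction map $\Hh_F\to\Hh_G$. Put $\Ss_F=\Sym\Hh_F$. The \emph{sponge algebra} is the algebra of compatible families
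\[
\ko[Z]=\varprojlim\nolimits_F\Ss_F.
\]
\end{defin}

\begin{con}
At a vertex $v$, let $x_i$ be the boundary of the maximal cone of the fan which does not contain the $i$-th edge. Then
\[
\Hh_v=\langle x_1,\ldots,x_n\rangle/(x_1+\cdots+x_n).
\]
If $F$ is spanned by the edges from a set $I$, then $\Hh_F=\Hh_v/(x_i\mid i\in I)$. The local homology in the other degrees vanishes. Over $\Zo$, the images in $\Hh_F$ of the elements $\pm x_i$, $i\notin I$, do not depend on $v$. They generate the kernels of the restrictions to the faces covering $F$, or the group $\Hh_F$ itself if $\dim F=n-2$.

The \emph{Thom class} $\tau_F\in\ko[Z]$ equals $\pm\prod_{i\notin I}x_i$ at each vertex of $F$ and vanishes at the other vertices. The signs are chosen so that all these products have the same image in $\Ss_F$ over $\Zo$; note that this image is nonzero. If $\dim F=n-2$, we take $\tau_F=x_ix_j$. The class $\tau_F$ has degree $n-\dim F$ and vanishes on the faces not contained in $F$.
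\end{con}

We regard $\Hh$ and $\Ss$ as sheaves on the face poset. Their cohomology is computed by cellular complexes such as $C^j=\bigoplus_{\dim F=j}\Ss_F$. The filtration by Thom classes used below is modelled on \cite{MP,MMP}. For rings of sections of sheaves on posets in general, see \cite{Yuz}.

\begin{prop}\label{propExact}
The algebra $\ko[Z]$ has a filtration whose successive quotients are $\ko\oplus H_{n-2}(Z;\ko)$, in degrees $0$ and $1$, and the modules $\tau_F\Ss_F$ for all faces $F$. There is an exact sequence
\begin{equation}\label{eqExact}
0\to\ko[Z]\to C^0\to C^1\to\cdots\to C^{n-2}\to D\to0,
\end{equation}
where $D$ is $\ko^b$ in degree $0$, is $\ko$ in degree $1$, and vanishes in other degrees.
\end{prop}

\begin{proof}
Let $\Jj_r\subset\Ss$ be the sheaf of ideals generated by the Thom classes of faces of dimension $\leqslant r$. Fix a face $E$, and write $\Ss_E=\ko[x_1,\ldots,x_m]/(\eta)$, where $\eta=\sum x_i$. The Thom classes of the faces containing $E$ are the squarefree monomials $\pm x_\sigma$ with $|\sigma|\geqslant2$. Let $J^q\subset\ko[x_1,\ldots,x_m]$ be the ideal generated by the $x_\sigma$ with $|\sigma|=q$. Then
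\[
J^q/J^{q+1}=\bigoplus\nolimits_{|\sigma|=q}x_\sigma\,\ko[x_i\mid i\in\sigma].
\]
Multiplication by $\eta$ is injective on these modules for $q\geqslant2$, and on $\ko[x_1,\ldots,x_m]/J^2$. So the filtration stays exact modulo $\eta$. This shows that $\Ss/\Jj_{n-2}=\ko\oplus\Hh$. It also shows that $\Jj_r/\Jj_{r-1}$ is the sum, over the $r$-faces $F$, of the constant sheaves on $F$ with value $\tau_F\Ss_F$. These sheaves have no higher cohomology, because the faces are acyclic.

The constant sheaf $\ko$ has cohomology $\ko$ in position $0$ and $\ko^b$ in position $n-2$. For the sheaf $\Hh$ we use Zeeman's double complex \cite{Zee}, spanned by the pairs of faces $F\subset G$, with the coboundary in $F$ and the boundary in $G$. Taking homology in $G$ first gives the cochain complex of $\Hh$. Taking cohomology in $F$ first gives the chain complex of $Z$. Hence $H^j(Z;\Hh)\cong H_{n-2-j}(Z;\ko)$. Both statements follow.
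\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSponge}(1)]
By Proposition~\ref{propExact},
\[
\Hilb(\ko[Z];s)=1+bs+\sum_{i=0}^{n-2}\frac{f_is^{n-i}}{(1-s)^{n-1-i}}=\frac{h(s)}{(1-s)^{n-1}}.
\]

We prove the symmetry. For a face $G$ of dimension $r$, the binomial formula gives
\[
\sum_{F\supset G}s^{n-\dim F}(1-s)^{\dim F}=(1-s)^r-(n-r)s(1-s)^{n-1}-(1-s)^n.
\]
Multiply this by $(-1)^r$ and sum over $G$. Each face has Euler characteristic $1$, so the left side becomes $\sum f_is^{n-i}(1-s)^i$. On the other hand,
\[
s^nh(1/s)=\sum\nolimits_if_i(s-1)^i+(s+b)(s-1)^{n-1}.
\]
Hence $h(s)-s^nh(1/s)=(1-s)^{n-1}\ell(s)$ for a polynomial $\ell$ of degree $\leqslant1$. The constant term of this difference vanishes, since $\chi(Z)=1+(-1)^nb$. The difference is antipalindromic, so its coefficient of $s^n$ vanishes too. Thus $\ell=0$.

Let $\ko$ be a field. The $n-1$ elements $\sum_{\dim F=r}\tau_F^2$ restrict at a vertex to the elementary symmetric polynomials of degrees $2,\ldots,n$ in $x_1^2,\ldots,x_n^2$. Together with $\sum x_i$, these have no nontrivial common zero. So our elements generate a polynomial subalgebra $B\subset\ko[Z]$, over which all terms of \eqref{eqExact} are finite. The module $C^j$ has depth $n-1-j$. By \eqref{eqExact} and the depth lemma, $\ko[Z]$ has depth $n-1$, so it is Cohen--Macaulay.

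Write $M^\vee=\Hom_B(M,\omega_B)$, where $\omega_B$ is the canonical module. We use the standard properties of this duality \cite[Ch.3, 4]{BH}. By the symmetry of $h$, the canonical module $\ko[Z]^\vee$ has Hilbert series $s^{-1}\Hilb(\ko[Z];s)$. Let $\varphi\neq0$ be its element of degree $-1$. It suffices to show that $\varphi$ has zero annihilator, for then it is a free generator.

For a vertex $v$ consider the ideal $J_v=\tau_v\Ss_v$ of $\ko[Z]$. For an edge $e=vw$ consider the ideal $J_e$ of the elements $(f_v\tau_e,f_w\tau_e)$, where $f_v\in\Ss_v$ and $f_w\in\Ss_w$ have the same image in $\Ss_e$. It contains $J_v$ and $J_w$. The quotient $J_e/J_v$ is a free $\Ss_w$-module with one generator of degree $n-1$. So $(J_e/J_v)^\vee$ vanishes in negative degrees. Therefore, if $\varphi$ vanishes on $J_v$, it vanishes on $J_e$ and on $J_w$. The sum of all $J_v$ has full rank in $\ko[Z]$, and $Z$ is connected. So $\varphi$ is nonzero on every $J_v$. Since $J_v^\vee$ is a free $\Ss_v$-module, an element which annihilates $\varphi$ vanishes at all vertices.
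\end{proof}

Assume now that $H=H_{n-2}(Z;\ko)$ maps onto every $\Hh_v$. For each face $F$ choose a submodule $U_F\subset H$ which maps isomorphically onto $\Hh_F$. By Proposition~\ref{propExact},
\begin{equation}\label{eqBasis}
\ko[Z]=\ko\oplus H\oplus\bigoplus\nolimits_F\Sym(U_F)\,\tau_F.
\end{equation}
An element $f$ of degree $\geqslant2$ is brought to this form by descending induction on faces. Once the terms of all larger faces have been subtracted, the coefficient of $\tau_F$ is the quotient of the value at $F$ by the value of $\tau_F$ at $F$.

\begin{prop}\label{propRel}
Under this assumption, $\ko[Z]$ is the quotient of $\Sym(H)[\tau_F\mid F\mbox{ a face}]$ by the following relations.
\begin{enumerate}
\item $xy=-\sum_{\dim F=n-2}x_Fy_F\,\tau_F$ for cycles $x=\sum x_FF$ and $y=\sum y_FF$.
\item $x\tau_F=\sum_Gm_G\tau_G$ for $x\in\ker(H\to\Hh_F)$. Here $G$ runs over the faces of codimension one in $F$, and $m_G\in\ko$ is defined by $x\tau_F=m_G\tau_G$ in $\Ss_G$.
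\item $\tau_F\tau_G=\sum_{E\subset F\cap G}p_E\tau_E$, where the $p_E\in\Sym(U_E)$ are given by the descending induction.
\end{enumerate}
\end{prop}

\begin{proof}
At a vertex write $x=\sum a_ix_i$ and $y=\sum b_ix_i$. Then (1) becomes the identity
\[
xy=-\sum\nolimits_{i<j}(a_i-a_j)(b_i-b_j)x_ix_j,
\]
which follows from $\sum x_i=0$. Relations (2) and (3) are expansions according to \eqref{eqBasis}. Conversely, (1) and (3) reduce each monomial of degree $\geqslant2$ to $\sum_F\Sym(H)\tau_F$. Then (2) reduces it to the form \eqref{eqBasis}, by induction on $\dim F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSponge}(2) and (3)]
(2) We may extend scalars to an infinite field. A generic $(n-1)$-dimensional subspace of $H$ maps isomorphically onto every $\Hh_v$. Its basis is a linear system of parameters of the Cohen--Macaulay algebra $\ko[Z]$. So $h(s)$ is the Hilbert series of the quotient, and $h_i\geqslant0$. The last assertion is Example~\ref{exPoincare} below.

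(3) By \cite[Thm.1]{AM}, $Z$ is acyclic and $Q=X/T$ is an orientable $(n+1)$-manifold. The Atiyah--Bredon--Franz--Puppe sequence, in the form given in \cite[Sec.2]{AM}, shows that $H_T^*(X;\ko)=\varprojlim_F\Sym H^2(BT_F;\ko)$. Let $U\subset Q$ be a small conical neighborhood of an interior point of $F$, and let $X_U$ and $X_Z$ be the preimages of $U$ and $Z$. The set $X_Z$ is a union of submanifolds of codimension $\geqslant4$. The action on its complement is free, or almost free if $\ko=\Qo$. Therefore, with coefficients in $\ko$,
\[
H^2(BT_F)\cong H_T^2(X_U)\cong H_T^2(X_U\setminus X_Z)\cong H^2(U\setminus Z)\cong\Hh_F,
\]
where the last isomorphism is Alexander duality. All these isomorphisms commute with restriction to smaller open sets. So the two diagrams of algebras are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corDJ}]
For an action with connected stabilizers, the last argument shows that $H^2(BT)\subset H_T^2(X)=H_{n-2}(Z)$ is a characteristic lattice.

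Conversely, let $\Lambda$ be a characteristic lattice. Label each edge $e$ of $Z$ by a generator of $\ker(\Lambda\to\Hh_e)$. The labels at a vertex are the elements $\pm x_i$, so any $n-1$ of them form a basis of $\Lambda$. Along an edge $e$ the other labels agree up to sign in $\Hh_e=\Lambda/\alpha(e)$. We get a GKM graph $\G$ in general position. Its proper faces are the $1$-skeleta of the faces of $Z$, and $A(\G)=\Zo[Z]$. In \eqref{eqExact}, the $R$-module $C^j$ has projective dimension $j$ and $D$ has projective dimension $n-1$. So $\Zo[Z]$ is a projective graded module, hence it is free. Theorem~\ref{thmMain} gives a simply connected manifold $X$ with graph $\G$. Its stabilizers are connected, since they occur in tangent representations. Finally, $H^*(X)=A(\G)/(\Lambda)$ by Lemma~\ref{lemNec}.
\end{proof}

\section{Betti numbers and $h$-numbers}\label{secBetti}

\begin{ex}\label{exPoincare}
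The Poincar\'e homology sphere $\Sigma$ is the quotient of the boundary of the regular $120$-cell by the binary icosahedral group. Let $Z\subset\Sigma$ be the image of the $2$-skeleton. Near each point it is homeomorphic to the skeleton of the fan of $\Co P^3$, because the $120$-cell is a simple polytope. It has $5$ vertices, $10$ edges and $6$ pentagons. The $20$ vertices of a fundamental dodecahedron are identified along five inscribed tetrahedra, and each of these meets each pentagon once. So all faces of $Z$ are embedded discs. The complement of $Z$ in $\Sigma$ is one open ball, hence $Z$ has the homology of a point and $b=0$. The manifold $\Sigma$ embeds in $S^5$ with trivial normal bundle, as the Brieskorn sphere $\Sigma(2,3,5)$. Thus the pair $(S^5,Z)$ is an acyclic sponge also in the ambient sense of \cite{AM}. Formula \eqref{eqH} gives
\[
h(s)=5s^4+10s^3(1-s)+6s^2(1-s)^2+(1-s)^3=1-3s+9s^2-3s^3+s^4.
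\]
This answers Problem 2 of \cite{AM} in the negative. The sponge algebra is Gorenstein, but it has no elements of degree one, and so no linear system of parameters.
\end{ex}

For manifolds, the possible Betti numbers can be listed completely. For $n\geqslant5$ and connected stabilizers, the necessity of the conditions below can also be deduced from \cite{GS2,Mas}.

\begin{prop}
Let $n\geqslant3$. An integer vector $(h_0,\ldots,h_n)$ is the vector of even Betti numbers of a $2n$-dimensional GKM manifold of complexity one in general position if and only if
\begin{enumerate}
\item $h_0=1$ and $h_i=h_{n-i}\geqslant0$ for all $i$;
\item if $n\geqslant5$ and some $h_i$ vanishes, then $\sum h_i$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite{MP,Mas}, the Betti vectors of equivariantly formal manifolds of complexity zero are exactly the vectors which satisfy (1) and have an even sum whenever some entry vanishes. A generic subtorus $T^{n-1}\subset T^n$ acts on such a manifold in general position. For $n=3$ the parity condition is automatic. For $n=4$ it excludes only the vectors $(1,0,a,0,1)$ with odd $a$. These are realized by equivariant connected sums of $a$ copies of $\mathbb{H}P^2$, taken with suitable orientations.

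Conversely, (1) follows from Poincar\'e duality. For $n\geqslant5$, Theorem~\ref{thmAny} gives a manifold with an action of $T^n$ whose $T^{n-1}$-graph is that of the given manifold. By Lemma~\ref{lemNec} the two manifolds have the same Betti numbers, which proves (2).
\end{proof}

Theorems~\ref{thmMain} and~\ref{thmAny} cover all graphs of complexity one in $3$-general position, except those with $n\geqslant5$ which have four dependent labels at some vertex. Proposition~\ref{propFree}(1) and its proof remain valid for these graphs, but our two constructions do not apply.

\begin{probl}
Is every graph of complexity one in $3$-general position with free equivariant cohomology the graph of a GKM manifold?
\end{probl}

\end{document}
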